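\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{assG}{Assumption (G)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}^{|\mu|}_1}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\data}{\texttt{data}}

\title[A short proof of gradient Riesz potential estimates]{A short proof of gradient Riesz potential estimates\\ for measure data systems with Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

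\begin{document}

\begin{abstract}
We give a short proof of the pointwise Riesz potential bound for gradients of solutions to Uhlenbeck systems with Orlicz growth and measure data. The result is due to Chlebicka, Kim and Weidner, and to Kuusi and Mingione for the $p$-Laplacian. Both comparison estimates in the proof follow from one Caccioppoli inequality, and the potential bound follows by summing one linear recursion. The VMO and continuity criteria are obtained along the way.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Objectives}
Let $\Omega\subset\R^n$ be open, $n\ge2$, $m\ge1$, and let $\mu$ be an $\R^m$-valued Borel measure on $\Omega$ with finite total variation. This article concerns solutions $u:\Omega\to\R^m$ of
\begin{equation}\label{eq:main}
-\dv\A(Du)=\mu\quad\text{in }\Omega\,,\qquad \A(\xi):=\frac{g(|\xi|)}{|\xi|}\,\xi\,.
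\end{equation}
The model case is the $p$-Laplace system, where $g(t)=t^{p-1}$. Our aim is a simple proof of the fact that $g(|Du|)$ is bounded pointwise by the Riesz potential of $|\mu|$, up to a local average.

For scalar equations, pointwise bounds for $u$ by Wolff potentials go back to Kilpel\"ainen and Mal\'y \cite{KiMa}. Bounds for the gradient were obtained by Mingione \cite{Min} for quadratic growth and by Duzaar and Mingione \cite{DuMi11} for $p\ge2$. The Riesz potential estimate in the degenerate case is due to Kuusi and Mingione \cite{KuMi13}, and its Orlicz version to Baroni \cite{Ba15}.

The scalar proofs compare $u$ with a solution $v$ of the homogeneous equation by testing with truncations of $u-v$. This step breaks down for systems. The differential of a vectorial truncation is a nonnegative symmetric matrix $S$, and $(\A(\xi)-\A(\zeta)):S(\xi-\zeta)$ may be negative. Kuusi and Mingione \cite{KuMi18} overcame this for the $p$-Laplace system. Chlebicka, Kim and Weidner \cite{CKW} extended their method to Orlicz growth, relying on \cite{CYZG}. We know of no other proof for systems.

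\subsection{Main results}
We work under the hypothesis of \cite{CKW}, except that we also allow $p=2$.

\begin{assG}
We have $g=G'$ for an $N$-function $G\in C^3((0,\infty))\cap C([0,\infty))$, and there are $2\le p\le q<\infty$ such that for $t>0$
\[
p\le\frac{tg(t)}{G(t)}\le q\,,\qquad p-1\le\frac{tg'(t)}{g(t)}\le q-1\,,\qquad p-2\le\frac{tg''(t)}{g'(t)}\le q-2\,.
\]
\end{assG}

\begin{defi}[SOLA]\label{def:sola}
Let $u\in W^{1,1}(\Omega,\R^m)$ with $g(|Du|)\in L^1(\Omega)$. We call $u$ a SOLA to \eqref{eq:main} if it is the limit in $W^{1,1}_{\rm loc}$ of weak solutions $u_k\in W^{1,G}(\Omega,\R^m)$ of $-\dv\A(Du_k)=\mu_k$, where the data $\mu_k\in L^\infty(\Omega,\R^m)$ tend to $\mu$ weakly as measures and $\limsup_k|\mu_k|(\overline B)\le|\mu|(\overline B)$ for all balls $B\subset\Omega$.
\end{defi}

The truncated Riesz potential is\footnote{The factor $1/\vr$ is missing from the displayed definition in the arXiv version of \cite{CKW}, but it is used in the proof there. It is needed: for $u(x)=|x|$ one has $|\mu|(B_\vr(0))=c\vr^{n-1}$, and $0$ is not a Lebesgue point of $Du$.}
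\[
\I(x,r):=\int_0^r\frac{|\mu|(B_\vr(x))}{\vr^{n-1}}\,\frac{\mathrm d\vr}{\vr}\,.
\]
We prove both main theorems of \cite{CKW}.

\begin{theo}[Pointwise Riesz potential estimates]\label{theo:pointwise}
Assume {\rm (G)}, let $u$ be a SOLA to \eqref{eq:main}, and let $B=B_r(x_0)\Subset\Omega$ satisfy $\I(x_0,r)<\infty$. Then $x_0$ is a Lebesgue point of $Du$, and with $c=c(n,m,p,q)$ we have
\begin{align}
g(|Du(x_0)-(Du)_B|)&\le c\,\I(x_0,r)+c\,g\left(\fint_B|Du-(Du)_B|\dx\right),\label{est:osc}\\
g(|Du(x_0)|)&\le c\,\I(x_0,r)+c\,g\left(\fint_B|Du|\dx\right).\label{est:size}
\end{align}
\end{theo}

\begin{theo}[VMO and continuity criteria]\label{theo:VMO}
Assume {\rm (G)}, let $u$ be a SOLA to \eqref{eq:main}, and let $B_r(x_0)\subset\Omega$.
\begin{enumerate}[(i)]
\item If $\vr^{1-n}|\mu|(B_\vr(x_0))\to0$ as $\vr\to0$, then $\fint_{B_\vr(x_0)}|Du-(Du)_{B_\vr(x_0)}|\dx\to0$.
\item If $\sup_{x\in B_r(x_0)}\I(x,\vr)\to0$ as $\vr\to0$, then $Du$ is continuous in $B_r(x_0)$.
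\end{enumerate}
\end{theo}

The consequences of these theorems in Lorentz, Morrey and Orlicz spaces are listed in \cite[Section~1.2]{CKW}. Our argument also gives a stronger form of \eqref{est:osc}. For $b,t\ge0$ put
\begin{equation}\label{def:shift}
a(t):=\frac{g(t)}{t}\,,\qquad g_b(t):=a(b+t)\,t\,,\qquad \Phi_b(t):=t\,g_b(t)\,,
\end{equation}
with $a(0):=\lim_{t\to0}a(t)$. We show that, in the setting of Theorem~\ref{theo:pointwise}, every affine map $\ell$ satisfies
\begin{equation}\label{est:flux}
|\A(Du(x_0))-\A(D\ell)|\le c\,\I(x_0,r)+c\,g_{|D\ell|}\left(\frac1r\fint_{B}|u-\ell|\dx\right).
\end{equation}

\subsection{Methods}
The main observation is that truncating $u-\ell$ does no harm if the truncation starts above the slope of $\ell$. On the unit ball, the loss of monotonicity is then no larger than the error already caused by the cut-off function. This gives a Caccioppoli inequality, Proposition~\ref{prop:cacc}, which is uniform in the slope and in the truncation level.

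The inequality is used in two ways. For a large slope, it bounds the linearization error in $L^1$. For a bounded slope, it provides a layer $\{M<|u|<2M\}$ of small energy; we cut $u$ off in this layer and compare the result with its $\A$-harmonic replacement. Since we measure the distance of $u$ from affine maps, rather than the oscillation of $Du$, it suffices to compare the maps themselves in $L^1$. In the units of the flux $\A(Du)$, this distance obeys a recursion that is linear in $\mu$. Summing it bounds $Du$ at almost every point. Integrating that bound then yields the Lebesgue point property at $x_0$.

This replaces the following parts of \cite{CKW} and their counterparts in \cite{KuMi18}:
\begin{itemize}
\item the measure data $\A$-harmonic approximation theorem taken from \cite{CYZG};
\item the reverse H\"older inequality on level sets, and the chain of estimates that gives higher integrability of the linearization error \cite[Lemmas~3.6--3.10]{CKW};
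\item the $L^1$ excess decay for gradients of $\A$-harmonic maps \cite[Lemma~4.2]{CKW};
\item the induction over scales with its case distinctions \cite[Lemma~4.6 and Section~5]{CKW}.
\end{itemize}
The only regularity results we quote are the $C^{1,\alpha}$ estimate for $\mu=0$ and classical estimates for systems with constant coefficients. Both are stated in Section~\ref{ssec:regular}, and the earlier proofs need results of both kinds as well.

Several ideas are borrowed. The alternative between a degenerate and a linearizable regime is that of \cite{KuMi18}, and comes from partial regularity theory \cite{DuMi04}. Bounded test functions whose derivative decays like $t^{-1-\gamma}$ are standard for measure data \cite{BG,KiMa}; radial truncations for systems are used in \cite{DHM,KuMi18}. Choosing a good level by the pigeonhole principle is familiar from truncation methods, see e.g.\ \cite{DSV12}. The shifted functions \eqref{def:shift} come from \cite{DiEt}. Iterated affine approximation, as in \cite{Caf}, was applied to potential estimates in \cite{DKM,KNS}. Li and Zhang \cite{LZ} recently used it for the scalar fractional $p$-Laplacian, together with an $L^1$ comparison estimate that is linear in $\mu$ for large slopes. Excess functionals based on the flux appear in \cite{DKS,BCDKS,AKM,Ba26}.

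\section{Preliminaries}

\subsection{Notation}
Assumption (G) is in force throughout. The letter $c$ denotes constants $c\ge1$ that depend only on $\data=(n,m,p,q)$. Gradients are $m\times n$ matrices, with the Frobenius product `$:$' and the associated norm. We write $B_r=B_r(0)$, $n'=n/(n-1)$ and $(f)_B=\fint_Bf\dx$. The ball $\sigma B$ has the same centre as $B$ and $\sigma$ times its radius. A point $x$ is a Lebesgue point of $f$ if $\fint_{B_\vr(x)}|f-\zeta|\,\mathrm dy\to0$ as $\vr\to0$ for some value $\zeta$, which is then denoted by $f(x)$.

\subsection{On the vector field}
The next two lemmas are standard. Their proofs are recalled in Appendix~\ref{app}.

\begin{lem}\label{lem:growth}
Let $b,s,t\ge0$, $k\ge1$ and $0<\ve\le1$. Then $\Phi_b'\le qg_b$ and
\begin{gather}
a(t)\le a(kt)\le k^{q-2}a(t)\,,\qquad g(t)\le g_b(t)\,,\qquad k\,g_b(t)\le g_b(kt)\le k^{q-1}g_b(t)\,,\label{growth}\\
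t\,g_b(s)\le\ve\,\Phi_b(s)+\ve^{1-q}\Phi_b(t)\,.\label{young}
\end{gather}
\end{lem}

\begin{lem}\label{lem:field}
Let $\xi,\zeta\in\R^{m\times n}$ and $b=|\xi|$. Then
\begin{gather}
(\A(\xi+\zeta)-\A(\xi)):\zeta\ge c^{-1}\Phi_b(|\zeta|)\,,\label{mono}\\
c^{-1}g_b(|\zeta|)\le|\A(\xi+\zeta)-\A(\xi)|\le c\,g_b(|\zeta|)\,.\label{cont}
\end{gather}
If $b>0$, then $\partial\A(\xi)$ is symmetric with eigenvalues in $[a(b),(q-1)a(b)]$, and
\begin{equation}\label{taylor}
|\A(\xi+\zeta)-\A(\xi)-\partial\A(\xi)\zeta|\le c\min\{\Phi_b(|\zeta|)/b\,,\ g_b(|\zeta|)\}\,.
\end{equation}
\end{lem}

\subsection{Solutions to problems with regular data}\label{ssec:regular}
Let $B$ be a ball. The space $W^{1,G}(B)$ consists of the maps $u\in W^{1,1}(B,\R^m)$ for which $G(|u|)+G(|Du|)$ is integrable. It is contained in $W^{1,2}(B)$. Since $G$ is doubling, the closure $W^{1,G}_0(B)$ of $C_c^\infty(B)$ equals $W^{1,G}(B)\cap W^{1,1}_0(B)$. For $\mu\in L^\infty(B)$, a map $u\in W^{1,G}(B)$ is a \emph{weak solution} in $B$ if
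\[
\int_B\A(Du):D\varphi\dx=\int_B\varphi\cdot\mu\dx\qquad\text{for all }\varphi\in W^{1,G}_0(B)\,.
\]
If $\mu=0$, it is called \emph{$\A$-harmonic}.

Let $u$ be a weak solution in $B_\vr(x_0)$ and $\lambda,\kappa>0$. Set
\begin{equation}\label{scaling}
\bar u(x):=\frac{u(x_0+\vr x)}{\lambda\vr}\,,\qquad\bar g(t):=\frac{g(\lambda t)}{\kappa}\,,\qquad\bar\mu(x):=\frac{\vr\,\mu(x_0+\vr x)}{\kappa}\,.
\end{equation}
Then $\bar g$ satisfies (G) with the same $p,q$, and $\bar u$ is a weak solution in $B_1$ of the system given by $\bar g$ and $\bar\mu$. Moreover,
\[
\bar g_{b/\lambda}(t/\lambda)=g_b(t)/\kappa\,,\qquad|\bar\mu|(B_1)=\vr^{1-n}|\mu|(B_\vr(x_0))/\kappa\,.
\]

We quote two results. The first is the Orlicz version of Uhlenbeck's theorem \cite{Uhl}.

\begin{theo}[Diening, Stroffolini and Verde]\label{theo:DSV}
There is $\alpha=\alpha(\data)\in(0,1)$ such that every $\A$-harmonic map $v$ in $B_{1/2}$ satisfies
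\[
\|Dv\|_{C^{0,\alpha}(B_{1/4})}\le c\,G^{-1}\left(\fint_{B_{1/2}}G(|Dv|)\dx\right).
\]
\end{theo}

This is \cite[Lemma~5.8 and Theorem~6.4]{DSV09} combined with Campanato's embedding. The continuity of $G''$ required there follows from the last condition in (G). The estimate is stated in the present form in \cite[Theorem~1.1]{Ok}.

The second result consists of the interior estimates and the global $W^{2,s}$ estimate, with $s>n$, for systems with constant coefficients; see \cite{ADN} and \cite[Chapter~10]{Giusti}.

\begin{lem}\label{lem:linear}
Let $L$ be a symmetric linear map of $\R^{m\times n}$ with eigenvalues in $[2^{2-q},q-1]$.
\begin{enumerate}[(i)]
\item If $h\in W^{1,2}(B_{1/2})$ and $\dv(LDh)=0$, then $\|Dh\|_{C^{0,1}(B_{1/4})}\le c\,\|h\|_{L^1(B_{1/2})}$.
\item If $\varphi\in W^{1,2}_0(B_{1/2})$ and $-\dv(LD\varphi)=f\in L^\infty$, then $\|\varphi\|_{W^{1,\infty}(B_{1/2})}\le c\,\|f\|_{L^\infty(B_{1/2})}$.
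\end{enumerate}
\end{lem}

\section{Comparison results}

In this section $u$ is a weak solution in $B_1$ with $\mu\in L^\infty(B_1)$, and $\ell$ is an affine map. We write $w:=u-\ell$, $\xi:=D\ell$, $b:=|\xi|$, and assume the normalization
\begin{equation}\label{N}
\fint_{B_1}|w|\dx\le1\,,\qquad a(b+1)=1\,.
\end{equation}
Thus $\Phi_b(1)=1$, and by \eqref{growth} we have $g_b(t)\ge t$ and $\Phi_b(t)\le t^q$ for $t\ge1$.

\subsection{A Caccioppoli inequality}
Both comparison results will be derived from the following estimate.

\begin{prop}\label{prop:cacc}
Assume \eqref{N}. For every $M\ge b+1$,
\[
\int_{B_{1/2}\cap\{|w|\le M\}}\Phi_b(|Dw|)\dx+M\int_{B_{1/2}\cap\{|w|>M\}}\big(g_b(|Dw|)+|w|\big)\dx\le c\,\big(1+M|\mu|(B_1)\big)\,.
\]
\end{prop}

We first bound the loss of monotonicity caused by a truncation.

\begin{lem}\label{lem:defect}
Let $\omega\in(0,1]$, and let $S$ be a symmetric $m\times m$ matrix with eigenvalues in $[\omega,1]$. Then for all $\zeta\in\R^{m\times n}$
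\[
(\A(\xi+\zeta)-\A(\xi)):S\zeta\ge2^{2-q}\omega\,\Phi_b(|\zeta|)-c\,b\,g_b(|\zeta|)\,.
\]
\end{lem}

\begin{proof}
If $|\zeta|\le b$, then $\Phi_b(|\zeta|)\le b\,g_b(|\zeta|)$, and the claim follows from \eqref{cont}. Let $|\zeta|>b$. By \eqref{cont} with the roles of $\xi$ and $\zeta$ exchanged,
\[
|\A(\xi+\zeta)-\A(\zeta)|+|\A(\xi)|\le c\,a(b+|\zeta|)\,b\,.
\]
Hence replacing $\A(\xi+\zeta)-\A(\xi)$ by $\A(\zeta)$ costs at most $c\,b\,g_b(|\zeta|)$. Finally,
\[
\A(\zeta):S\zeta\ge\omega\,a(|\zeta|)|\zeta|^2\ge2^{2-q}\omega\,\Phi_b(|\zeta|)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cacc}]
Fix $\gamma:=1/(2nq)$ and $N:=q/\gamma$. Take $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$, $\eta=1$ on $B_{1/2}$ and $|D\eta|\le4$. Define
\[
\tau:=\min\{|w|,M\}\,,\qquad\theta:=\max\{1,|w|/M\}\,,\qquad\omega:=\theta^{-1-\gamma}\,,\qquad H:=\omega\,\Phi_b(|w|)\,,
\]
so that $|w|=\tau\theta$. We estimate
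\[
X:=\int_{B_1}\eta^N\omega\,\Phi_b(|Dw|)\dx\,,\qquad Y:=\int_{B_1}\eta^{N-1}\tau\,g_b(|Dw|)\dx\,,\qquad Z:=\int_{B_1}\eta^{N-q}\theta^{\gamma q}H\dx\,.
\]
These integrals are finite because $w\in W^{1,G}(B_1)$ and $\theta^{\gamma q}\omega\le1$. On $\{|w|>M\}$ we have
\[
\theta^{\gamma q}H\ge\theta^{-1}\Phi_b(|w|)=Mg_b(|w|)\ge M|w|\,.
\]
So the left-hand side in the proposition is at most $X+Y+Z$.

\smallskip\noindent{\bf Step 1. Testing.} Let
\[
\psi(t):=\int_0^t\max\{1,s/M\}^{-1-\gamma}\,\mathrm ds\,,\qquad\Psi(y):=\psi(|y|)\frac{y}{|y|}\quad(y\in\R^m)\,.
\]
The map $\Psi$ is $C^1$, it is the identity on $\{|y|\le M\}$, and $|\Psi(w)|\le(1+1/\gamma)\tau$. The matrix $D\Psi(y)$ is symmetric, and its eigenvalues lie between $\psi'(|y|)$ and $\psi(|y|)/|y|$. Hence those of $D\Psi(w)$ lie in $[\omega,1]$. We use \eqref{mono} where $|w|\le M$. Where $|w|>M$ we use Lemma~\ref{lem:defect} and the fact that $b\le M=\tau$ there. In both cases
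\[
(\A(Du)-\A(\xi)):D\Psi(w)Dw\ge c^{-1}\omega\,\Phi_b(|Dw|)-c\,\tau\,g_b(|Dw|)\,.
\]
Now test $-\dv(\A(Du)-\A(\xi))=\mu$ with $\eta^N\Psi(w)$. By \eqref{cont}, the term containing $D\eta$ is at most $cY$. Therefore
\[
X\le cY+cM|\mu|(B_1)\,.
\]
Where $\eta>0$, apply \eqref{young} with $s=|Dw|$, $t=|w|$ and $\ve\eta\theta^{-\gamma}$ in place of $\ve$, and multiply by $\eta^{N-1}/\theta$. After integration this reads $Y\le\ve X+\ve^{1-q}Z$. Choosing $\ve=\ve(\data)$ small, we get
\begin{equation}\label{XY}
X+Y\le c\,\big(Z+M|\mu|(B_1)\big)\,.
\end{equation}

\smallskip\noindent{\bf Step 2. Estimate of $Z$.} We have $H=(\psi'\Phi_b)(|w|)$ and $|(\psi'\Phi_b)'|\le(q+2)\psi'g_b$ almost everywhere. The chain rule and \eqref{young} show that $H\in W^{1,1}(B_1)$, with
\[
|DH|\le c\,\omega\,g_b(|w|)|Dw|\le c\,\omega\,\Phi_b(|Dw|)+cH\,.
\]
By the Sobolev inequality and \eqref{XY},
\begin{equation}\label{sob}
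\|\eta^NH\|_{L^{n'}}\le c\,(X+Z)\le c\,\big(Z+M|\mu|(B_1)\big)\,.
\end{equation}
Where $|w|\le1$, the integrand of $Z$ is at most $1$. Where $|w|>1$, we have $\theta\le|w|$ and $H\le|w|^q$. Since $N-q=N(1-\gamma)$ and $2q\gamma=1/n$, there
\[
\eta^{N-q}\theta^{\gamma q}H=(\eta^NH)^{1-\gamma}(\theta^qH)^\gamma\le(\eta^NH)^{1-\gamma}|w|^{1/n}\,.
\]
H\"older's inequality, \eqref{N} and \eqref{sob} give
\[
Z\le|B_1|+c\,\|\eta^NH\|_{L^{n'}}^{1-\gamma}\,\|w\|_{L^1}^{1/n}\le c+c\,\big(Z+M|\mu|(B_1)\big)^{1-\gamma}\,.
\]
Hence $Z\le c\,(1+M|\mu|(B_1))$, and \eqref{XY} completes the proof.
\end{proof}

\subsection{Degenerate approximation}
Here we take $\ell=0$, so \eqref{N} says that $\fint_{B_1}|u|\dx\le1$ and $g(1)=1$.

\begin{prop}\label{prop:deg}
Assume \eqref{N} with $\ell=0$, and let $|\mu|(B_1)\le8^{-J}$ for an integer $J\ge1$. Then there is an $\A$-harmonic map $v$ in $B_{1/2}$ such that
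\[
\|Dv\|_{C^{0,\alpha}(B_{1/4})}\le c\,,\qquad\int_{B_{1/2}}|u-v|\dx\le c\,J^{-1/q}\,.
\]
\end{prop}

\begin{proof}
Write $B=B_{1/2}$ and $\Phi=\Phi_0$, so that $pG\le\Phi\le qG$. Proposition~\ref{prop:cacc} at the level $4^J$ gives
\begin{equation}\label{energy}
\int_{B\cap\{|u|\le4^J\}}\Phi(|Du|)\dx\le c\,.
\end{equation}
Consequently, for one of the $J$ levels $M\in\{2^J,2^{J+1},\dots,2^{2J-1}\}$,
\begin{equation}\label{layer}
\int_U\Phi(|Du|)\dx\le\frac cJ\,,\qquad\text{where }U:=B\cap\{M<|u|<2M\}\,.
\end{equation}
Note that $M|\mu|(B_1)\le2^{-J}\le1/J$. Put
\[
\chi:=\min\{1,(2-|u|/M)_+\}\,,\qquad\tilde u:=\chi u\,.
\]
Then $|\tilde u|\le M$. Almost everywhere in $B$ we have $|D\chi|\le\mathbf 1_U|Du|/M$ and $|D\tilde u|\le3|Du|\mathbf 1_{\{|u|<2M\}}$.

Let $v$ be the unique minimizer of $\int_BG(|Dv|)\dx$ in $\tilde u+W^{1,G}_0(B)$. It is $\A$-harmonic, and its energy is at most $c$ by \eqref{energy}. As $g(1)=1$, Theorem~\ref{theo:DSV} gives the bound on $Dv$. Composing $v$ with the nearest point projection onto $\{|y|\le M\}$ keeps the boundary values and does not increase $|Dv|$. By uniqueness, $|v|\le M$.

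Thus $z:=\tilde u-v\in W^{1,G}_0(B)$ satisfies $|z|\le2M$, and we test the system for $u$ with $\chi z$. Outside $U$, either $\chi=1$ or $\chi=0$, and $D\chi=0$. Hence
\[
\A(Du):D(\chi z)=\A(D\tilde u):Dz\qquad\text{a.e.\ in }B\setminus U\,.
\]
In $U$, both sides are bounded in modulus by $c\,g(|Du|)(|Du|+|Dz|)$. Using \eqref{mono}, \eqref{growth} and the system for $v$, we obtain
\begin{align*}
c^{-1}\int_B\Phi(|Dz|)\dx&\le\int_B(\A(D\tilde u)-\A(Dv)):Dz\dx=\int_B\A(D\tilde u):Dz\dx\\
&\le2M|\mu|(B)+c\int_Ug(|Du|)\big(|Du|+|Dz|\big)\dx\,.
\end{align*}
By \eqref{young}, $g(|Du|)|Dz|\le\ve\,\Phi(|Du|)+\ve^{1-q}\Phi(|Dz|)$, but here we need the small factor on the second term. Distinguishing whether $|Du|\le\ve|Dz|$ or not, \eqref{growth} gives
\[
g(|Du|)|Dz|\le\ve\,\Phi(|Dz|)+\ve^{-1}\Phi(|Du|)\,.
\]
We absorb the first term and use \eqref{layer} to get $\int_B\Phi(|Dz|)\dx\le c/J$.

Next, \eqref{young} with $s=1$ reads $t\le\ve+\ve^{1-q}\Phi(t)$. Taking $\ve=J^{-1/q}$ and using Poincar\'e's inequality, we find
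\[
\int_B|z|\dx\le c\int_B|Dz|\dx\le c\,J^{-1/q}\,.
\]
Finally, Proposition~\ref{prop:cacc} at the level $M$ yields
\[
\int_B|u-\tilde u|\dx\le\int_{B\cap\{|u|>M\}}|u|\dx\le\frac cM\le\frac cJ\,.\qedhere
\]
\end{proof}

\subsection{Nondegenerate linearization}
For a large slope we compare $w$ with a solution of the linearized system.

\begin{prop}\label{prop:nondeg}
Assume \eqref{N}, $b\ge1$ and $|\mu|(B_1)\le1$. Then there is $h\in W^{1,2}(B_{1/2})$ such that
\[
\|Dh\|_{C^{0,1}(B_{1/4})}\le c\,,\qquad\int_{B_{1/2}}|w-h|\dx\le c\left(\frac1b+|\mu|(B_1)\right).
\]
\end{prop}

\begin{proof}
Write $B=B_{1/2}$, $L:=\partial\A(\xi)$ and $R:=\A(Du)-\A(\xi)-LDw$, so that $-\dv(LDw+R)=\mu$. Since $2^{2-q}\le a(b)\le1$, Lemma~\ref{lem:linear} applies to $L$. Take $M=b+1\le2b$. By \eqref{taylor} and Proposition~\ref{prop:cacc},
\[
\int_B|R|\dx\le\frac cb\int_{B\cap\{|w|\le M\}}\Phi_b(|Dw|)\dx+c\int_{B\cap\{|w|>M\}}g_b(|Dw|)\dx\le c\left(\frac1b+|\mu|(B_1)\right).
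\]
Let $h\in w+W^{1,2}_0(B)$ solve $\dv(LDh)=0$. Let $\varphi\in W^{1,2}_0(B)$ solve $-\dv(LD\varphi)=(w-h)/|w-h|$, where the right-hand side is taken to be $0$ if $w=h$. By Lemma~\ref{lem:linear}(ii), $\|\varphi\|_{W^{1,\infty}}\le c$. In particular $\varphi$ is an admissible test function for $u$, and
\[
\int_B|w-h|\dx=\int_BLD(w-h):D\varphi\dx=\int_B(\varphi\cdot\mu-R:D\varphi)\dx\le c\left(\frac1b+|\mu|(B_1)\right).
\]
Together with \eqref{N} this gives $\|h\|_{L^1(B)}\le c$, and Lemma~\ref{lem:linear}(i) bounds $Dh$.
\end{proof}

\section{Excess decay}

For a ball $B\Subset\Omega$ of radius $\vr$ and an affine map $\ell$, define
\[
E(\ell,B):=\frac1\vr\fint_B|u-\ell|\dx\,,\qquad F(\ell,B):=g_{|D\ell|}\big(E(\ell,B)\big)\,,\qquad\mm(B):=\frac{|\mu|(\overline B)}{\vr^{n-1}}\,.
\]
The scaling \eqref{scaling} divides $E$ by $\lambda$, and it divides $F$, $\mm$ and $\A(D\ell)$ by $\kappa$. By \eqref{growth},
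\begin{equation}\label{half}
g(E(\ell,B))\le F(\ell,B)\,,\qquad F(\ell,B')\le c\,F(\ell,B)\quad\text{for every ball }B'\subset B\text{ of radius }\vr/2\,.
\end{equation}
The purpose of this section is the following decay estimate.

\begin{prop}\label{prop:decay}
There is $\sigma_0=\sigma_0(\data)>0$ with the following property. If $u$ is a SOLA to \eqref{eq:main}, $B\Subset\Omega$ is a ball and $\ell$ is affine, then there are $\sigma\in[\sigma_0,1/2]$ and an affine map $\ell'$ such that
\begin{equation}\label{decay}
F(\ell',\sigma B)\le\tfrac12F(\ell,B)+c\,\mm(B)\,,\qquad|\A(D\ell')-\A(D\ell)|\le c\,F(\ell,B)\,.
\end{equation}
\end{prop}

We begin with normalized weak solutions and small data.

\begin{lem}\label{lem:decay}
There are $\delta,\sigma_1,\sigma_2\in(0,1/4]$, depending only on $\data$, with the following property. If $u$ is a weak solution in $B_1$, \eqref{N} holds and $|\mu|(B_1)\le\delta$, then for some $\sigma\in\{\sigma_1,\sigma_2\}$ and some affine map $\ell'$
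\[
F(\ell',B_\sigma)\le\tfrac12\,,\qquad|\A(D\ell')-\A(D\ell)|\le c\,.
\]
\end{lem}

\begin{proof}
Subtracting a constant from $u$ and $\ell$, we may assume $\ell(0)=0$. Let $K,J\ge1$ be integers to be chosen, and put $\delta:=\min\{1/K,8^{-J}\}$. The constants $c_1,c_2\ge1$ below do not depend on $K$ or $J$.

\smallskip\noindent{\bf Case 1: $b\ge K$.} Take $h$ from Proposition~\ref{prop:nondeg} and set $\ell'(x):=\ell(x)+h(0)+Dh(0)x$. For all $\sigma\le1/4$,
\begin{equation}\label{case1}
|D\ell'-\xi|\le c_1\,,\qquad E(\ell',B_\sigma)\le c_1\sigma+c_1\sigma^{-n-1}K^{-1}\,.
\end{equation}

\smallskip\noindent{\bf Case 2: $b<K$.} We have $\fint_{B_1}|u|\dx\le b+1$ and $g(b+1)=b+1$. So Proposition~\ref{prop:deg} applies after the scaling \eqref{scaling} with $\vr=1$ and $\lambda=\kappa=b+1\le2K$. It gives an approximation $v$ of $u/(b+1)$, and we set $\ell'(x):=(b+1)(v(0)+Dv(0)x)$. For all $\sigma\le1/4$,
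\begin{equation}\label{case2}
|D\ell'-\xi|\le c_1(b+1)\,,\qquad E(\ell',B_\sigma)\le c_1K\sigma^\alpha+c_1K\sigma^{-n-1}J^{-1/q}\,.
\end{equation}

\smallskip\noindent{\bf Conclusion.} In both cases $|D\ell'|+1\le(c_1+1)(b+1)$, and hence $a(|D\ell'|+1)\le c_2$. Choose $\sigma_1$ and then $K$ so that $E(\ell',B_{\sigma_1})\le1/(2c_2)$ in \eqref{case1}. Then choose $\sigma_2$ and finally $J$ so that $E(\ell',B_{\sigma_2})\le1/(2c_2)$ in \eqref{case2}. For the corresponding $\sigma$ we get
\[
F(\ell',B_\sigma)\le a(|D\ell'|+1)\,E(\ell',B_\sigma)\le\tfrac12\,.
\]
In both cases $|D\ell'-\xi|\le2c_1K$. By \eqref{cont} and \eqref{growth}, $|\A(D\ell')-\A(\xi)|\le c\,g_b(2c_1K)\le c\,(2c_1K)^{q-1}$, and $K$ depends only on $\data$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Let $\sigma_0:=\min\{\sigma_1,\sigma_2\}$. If $\mm(B)\ge\delta F(\ell,B)$, take $\ell'=\ell$ and $\sigma=1/2$. Then \eqref{decay} follows from \eqref{half}.

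Suppose that $\mm(B)<\delta F(\ell,B)$. Let $u_k,\mu_k$ be as in Definition~\ref{def:sola}, and let $E^k,F^k,\mm^k$ be the corresponding quantities. For large $k$ we have $\mm^k(B)<\delta F^k(\ell,B)$. The scaling \eqref{scaling} with $\lambda=E^k(\ell,B)$ and $\kappa=F^k(\ell,B)$ then produces \eqref{N} and a datum of mass less than $\delta$. Lemma~\ref{lem:decay} provides affine maps $\ell^k$ with
\[
F^k(\ell^k,\sigma B)\le\tfrac12F^k(\ell,B)\,,\qquad|\A(D\ell^k)-\A(D\ell)|\le c\,F^k(\ell,B)\,,
\]
where $\sigma\in\{\sigma_1,\sigma_2\}$ is independent of $k$ along a subsequence. By the first inequality and \eqref{half}, the maps $\ell^k$ are bounded in $L^1(\sigma B)$. A further subsequence therefore converges to an affine map $\ell'$. Since $u_k\to u$ in $L^1(B)$, both inequalities pass to the limit.
\end{proof}

\section{Proofs of main results}

Let $u$ be a SOLA, $B_r(x)\Subset\Omega$, and let $\ell$ be affine. Start from $\vr_0:=r/2$ and $\ell_0:=\ell$, and apply Proposition~\ref{prop:decay} repeatedly. This gives affine maps $\ell_j$ and balls $B^j=B_{\vr_j}(x)$ with $\sigma_0\vr_j\le\vr_{j+1}\le\vr_j/2$. Writing $\xi_j:=D\ell_j$, $F_j:=F(\ell_j,B^j)$ and $\mm_j:=\mm(B^j)$, we have
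\begin{equation}\label{rec}
F_{j+1}\le\tfrac12F_j+c\,\mm_j\,,\qquad|\A(\xi_{j+1})-\A(\xi_j)|\le c\,F_j\,.
\end{equation}

\begin{lem}\label{lem:sum}
If $\I(x,r)<\infty$, then $F_j+\mm_j\to0$, the slopes $\xi_j$ converge to a matrix $\xi_\infty$, and
\begin{equation}\label{limit}
|\A(\xi_\infty)-\A(D\ell)|\le c\,F(\ell,B_r(x))+c\,\I(x,r)\,.
\end{equation}
\end{lem}

\begin{proof}
The intervals $(\vr_j,2\vr_j)$ are disjoint and contained in $(0,r)$, so
\[
\sum_j\mm_j\le c\sum_j\int_{\vr_j}^{2\vr_j}\frac{|\mu|(B_t(x))}{t^{n}}\,\mathrm dt\le c\,\I(x,r)\,.
\]
Summing the first inequality in \eqref{rec} gives $\sum_jF_j\le2F_0+c\,\I(x,r)$. By the second one, $(\A(\xi_j))$ is a Cauchy sequence. So is $(\xi_j)$, because $g(|\xi_i-\xi_j|)\le c\,|\A(\xi_i)-\A(\xi_j)|$. Summing the second inequality and using \eqref{half} for $F_0$, we obtain \eqref{limit}.
\end{proof}

Integrating \eqref{limit} over the centres brings us from $u$ back to $Du$.

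\begin{lem}\label{lem:grad}
For every ball $B\Subset\Omega$ and every affine map $\ell$,
\[
\fint_{\frac12B}|\A(Du)-\A(D\ell)|\dx\le c\,F(\ell,B)+c\,\mm(B)\,.
\]
\end{lem}

\begin{proof}
Let $2r$ be the radius of $B$. By Fubini's theorem,
\[
\fint_{\frac12B}\I(x,r)\dx\le\frac{1}{|B_r|}\int_0^r\frac{|B_t|\,|\mu|(B)}{t^n}\,\mathrm dt\le c\,\mm(B)\,.
\]
Hence almost every $x\in\frac12B$ is a Lebesgue point of $Du$ with $\I(x,r)<\infty$. Fix such a point and perform the above construction in $B_r(x)\subset B$. Put $P_j(y):=(u)_{B^j}+Du(x)(y-x)$. Poincar\'e's inequality gives $E(P_j,B^j)\to0$, and $E(\ell_j,B^j)\le g^{-1}(F_j)\to0$ by Lemma~\ref{lem:sum}. Since $\ell_j-P_j$ is affine,
\[
|\xi_j-Du(x)|\le\frac c{\vr_j}\fint_{B^j}|\ell_j-P_j|\,\mathrm dy\to0\,.
\]
So $\xi_\infty=Du(x)$. Now \eqref{limit} and \eqref{half} yield $|\A(Du(x))-\A(D\ell)|\le c\,F(\ell,B)+c\,\I(x,r)$, and we average over $x\in\frac12B$.
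\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:VMO}(i)]
Decreasing $r$, we may assume $B_r(x_0)\Subset\Omega$. Perform the construction at $x_0$ with any affine $\ell$. For $\vr\le r/4$, let $j=j(\vr)$ be determined by $\vr_{j+1}<2\vr\le\vr_j$. Since $g$ is convex, Jensen's inequality, \eqref{cont} and Lemma~\ref{lem:grad} give
\begin{equation}\label{all-radii}
g\left(\fint_{B_\vr(x_0)}|Du-\xi_j|\dx\right)\le c\,\sigma_0^{-n}\fint_{\frac12B^j}|\A(Du)-\A(\xi_j)|\dx\le c\,(F_j+\mm_j)\,.
\end{equation}
By hypothesis $\mm_j\to0$, so $F_j\to0$ by \eqref{rec}. It remains to note that the mean oscillation of $Du$ on $B_\vr(x_0)$ is at most $2\fint_{B_\vr(x_0)}|Du-\xi_j|\dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:pointwise}]
Perform the construction in $B=B_r(x_0)$ with an arbitrary affine $\ell$. Estimate \eqref{all-radii} holds without any assumption on $\mu$. Together with Lemma~\ref{lem:sum}, it shows that $x_0$ is a Lebesgue point of $Du$ with $Du(x_0)=\xi_\infty$. Thus \eqref{limit} is the estimate \eqref{est:flux}.

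Now take $\ell(x):=(u)_B+(Du)_B(x-x_0)$ and put
\[
b:=|(Du)_B|\,,\qquad d:=|Du(x_0)-(Du)_B|\,,\qquad e:=\fint_B|Du-(Du)_B|\dx\,.
\]
Poincar\'e's inequality gives $E(\ell,B)\le c\,e$. By \eqref{est:flux}, \eqref{cont} and \eqref{growth}, there is $c_3=c_3(\data)\ge1$ with
\[
g_b(d)\le c_3\,g_b(e)+c_3\,\I(x_0,r)\,.
\]
If $d\le2c_3e$, then $g(d)\le c\,g(e)$. Otherwise $g_b(e)\le g_b(d)/(2c_3)$ by \eqref{growth}, and so $g(d)\le g_b(d)\le2c_3\,\I(x_0,r)$. This proves \eqref{est:osc}. Estimate \eqref{est:size} follows because $|Du(x_0)|\le d+b$ and both $b$ and $e$ are at most $2\fint_B|Du|\dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:VMO}(ii)]
By Theorem~\ref{theo:pointwise}, every point of $B_r(x_0)$ is a Lebesgue point of $Du$. Fix $y\in B_r(x_0)$ and a small ball $B=B_{2\vr}(y)\Subset B_r(x_0)$. For $x\in B_\vr(y)$, apply \eqref{est:flux} in $B_\vr(x)$ with $\ell:=(u)_B+Du(y)(\,\cdot-y)$. By \eqref{cont}, \eqref{half} and Poincar\'e's inequality,
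\[
g(|Du(x)-Du(y)|)\le c\,g_{|Du(y)|}\left(\fint_B|Du-Du(y)|\,\mathrm dz\right)+c\sup_{z\in B_r(x_0)}\I(z,\vr)\,.
\]
The right-hand side does not depend on $x$ and tends to $0$ as $\vr\to0$. So $Du$ is continuous at $y$.
\end{proof}

\appendix
\section{Properties of growth functions}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Since $ta'=g'-a$, Assumption (G) gives $0\le ta'\le(q-2)a$. This implies the bounds for $a$ and $\Phi_b'$. The remaining inequalities in \eqref{growth} follow from $b+t\le b+kt\le k(b+t)$. For \eqref{young}, if $t\le\ve s$, then $t\,g_b(s)\le\ve\Phi_b(s)$. Otherwise $t\,g_b(s)\le t\,g_b(t/\ve)\le\ve^{1-q}\Phi_b(t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:field}]
Put $\xi':=\xi+\zeta$ and $b':=|\xi'|$. Then
\[
2(\A(\xi')-\A(\xi)):\zeta=\big(a(b')+a(b)\big)|\zeta|^2+\big(a(b')-a(b)\big)\big(b'^2-b^2\big)\,.
\]
The last term is nonnegative, and $b+|\zeta|\le3\max\{b,b'\}$. This proves \eqref{mono}, and hence the lower bound in \eqref{cont}. For $b>0$ we have
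\[
\partial\A(\xi)=a(b)\,\Id+ba'(b)\,\frac{\xi\otimes\xi}{b^2}\,,
\]
which gives the eigenvalue bounds. Integrating along the segment from $\xi$ to $\xi'$ gives the upper bound in \eqref{cont}.

Finally, $t^2a''=tg''-2ta'$, so (G) yields $|t^2a''|\le c\,a$ and therefore $|\partial^2\A(\xi)|\le c\,a(b)/b$. If $|\zeta|\le b/2$, Taylor's formula bounds the left-hand side of \eqref{taylor} by $c\,\Phi_b(|\zeta|)/b\le c\,g_b(|\zeta|)$. If $|\zeta|>b/2$, the triangle inequality and \eqref{cont} bound it by $c\,g_b(|\zeta|)\le2c\,\Phi_b(|\zeta|)/b$.
\end{proof}

\end{document}
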